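\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\hs}[1]{\Vert #1\Vert_{\mathrm{HS}}}

\title{A short proof of quantitative freeness for functions of\\ polynomials of Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

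\begin{document}
\maketitle

\begin{abstract}
Parraud and Schnelli approximated, with high probability, the trace and the entries of products of functions of polynomials in Wigner and deterministic matrices by their free counterparts. We give a short, self-contained proof of their theorem. Wigner matrices are compared with GUE matrices by exchanging entries in a random order, and GUE matrices are compared with semicircular variables by doubling the dimension. Only first and second derivatives have to be computed. The same proof lowers the required smoothness from the fourth Wiener space to the second, as Parraud and Schnelli conjectured. Consequently, the Heisenberg evolution of a polynomial in Wigner matrices generates asymptotic freeness up to times $N^{1/2-\delta}$.
\end{abstract}

\section{Introduction and main results}

In large dimension, independent Wigner matrices behave like free semicircular variables. Voiculescu \cite{Voi} discovered this for Gaussian entries, and Dykema \cite{Dyk} extended it to general ones; see also \cite[Section 5.4]{AGZ}. These theorems are qualitative and concern polynomials. For smooth functions of polynomials in GUE matrices, estimates on the expected trace go back to Haagerup and Thorbj\o rnsen \cite{HT} and were sharpened in \cite{CGP,Par,CGvH}. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} obtained high probability estimates for products of functions of one Wigner matrix interlaced with deterministic matrices. Parraud and Schnelli \cite{PS} then treated functions of arbitrary polynomials in several Wigner and deterministic matrices. The purpose of this paper is to give a short proof of their theorem, in a stronger form.

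Two notions are needed for the statement. A \emph{Wigner matrix} of size $N$ is a Hermitian random matrix $Y$, real or complex, whose entries on and above the diagonal are independent and centered, with $\E|Y_{ij}|^2=1/N$ for $i\neq j$ and
\begin{equation}\label{moments}
\sup_{N,i,j}\E\big|\sqrt N\,Y_{ij}\big|^p<\infty\qquad\text{for every }p\geq1.
\end{equation}
We write that $\mathcal X_N=\mathcal Y_N+\mathcal O(\varepsilon_N)$ \emph{with high probability} if for every $\ell>0$ there is a constant $C$ such that $\PP(|\mathcal X_N-\mathcal Y_N|>C\varepsilon_N)\leq N^{-\ell}$ for all large $N$. The notation from free probability is recalled in Subsection \ref{sec:free}.

\begin{theorem}\label{main}
Consider
\begin{itemize}
\item independent Wigner matrices $Y^N=(Y_1^N,\dots,Y_d^N)$ of size $N$,
\item deterministic matrices $A^N=(A_1^N,\dots,A_q^N)$ with $\sup_{r,N}\norm{A_r^N}<\infty$,
\item a free semicircular system $x=(x_1,\dots,x_d)$, free from $\M_N(\C)$,
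\item functions $f_1,\dots,f_k$, each of which is either $\id_\R$ or of the form $f_i(u)=\int_\R e^{\ii tu}\,d\mu_i(t)$ for a complex measure $\mu_i$,
\item non-commutative polynomials $P_1,\dots,P_k$, with $P_i$ self-adjoint whenever $f_i\neq\id_\R$.
\end{itemize}
Put $\mu_i=\delta_0$ if $f_i=\id_\R$, and set
\[
\Pi(Z)=f_1(P_1(Z,A^N))\cdots f_k(P_k(Z,A^N)),\qquad
\mathcal K=\int_{\R^k}\big(1+\max_i t_i^2\big)\,d|\mu_1|(t_1)\cdots d|\mu_k|(t_k).
\]
Then for every $\varepsilon>0$ and all deterministic $\x,\y\in\C^N$, with high probability,
\begin{align}
\tr_N\big(\Pi(Y^N)\big)&=\tau_N\big(\Pi(x)\big)+\mathcal O\Big(N^\varepsilon\frac{\mathcal K}{N}\Big),\label{trace}\\
\big\langle\x,\Pi(Y^N)\y\big\rangle&=\big\langle\x,E_{\M_N(\C)}[\Pi(x)]\,\y\big\rangle+\mathcal O\Big(N^\varepsilon\frac{\mathcal K}{\sqrt N}\norm{\x}_2\norm{\y}_2\Big).\label{scalar}
\end{align}
The implicit constants do not depend on the measures $\mu_i$ or on $\x,\y$, all of which may vary with $N$.
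\end{theorem}

We make three comments on this statement.
\begin{itemize}
\item For $m=2,4$, let $\norm{f_i}_m=\int(1+t^m)\,d|\mu_i|(t)$ be the norm of the $m$-th Wiener space. Then
\[
\mathcal K\leq\sum_i\norm{f_i}_2\prod_{j\neq i}|\mu_j|(\R),\qquad \norm{f_i}_2\leq2\norm{f_i}_4 .
\]
Theorem 1.1 of \cite{PS} has $\max_i\norm{f_i}_4$ in place of $\mathcal K$, and $\max_i\norm{f_i}_2$ when each $Y_s^N$ is a GUE or GOE matrix. Both assertions follow from Theorem \ref{main}. In that formulation the total masses $|\mu_j|(\R)$ are absorbed in the constant, as they must be, since the error is multilinear in the measures.
\item That $\norm{\cdot}_2$ suffices for all Wigner matrices was conjectured in the remarks following \cite[Theorem 1.1]{PS}. Theorem \ref{main} proves this conjecture.
\item As in \cite{PS}, the entries need not be identically distributed, the symmetry classes may be mixed, and nothing beyond \eqref{moments} is assumed about $\E[Y_{ij}^2]$ or about the diagonal variances.
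\end{itemize}

The proof in \cite{PS} runs one cumulant expansion for traces and another for entries, and estimates case by case terms containing up to four derivatives. It treats the Gaussian ensembles separately, and it imports the comparison of GUE matrices with free variables from \cite{Par}. We keep its Fourier decomposition, its use of high moments and its passage through the GUE. Traces and entries are treated together, as $F=\Tr(BW)$ with $B$ measured in Hilbert--Schmidt norm, in the spirit of \cite{CESrank}. The two comparisons are carried out as follows.

To pass from Wigner to GUE matrices, regard $F$ as a function of a single entry $z$. The monomials $1,z,\bar z,z\bar z$ have the same expectation in both ensembles, and every other monomial is detected by $\partial_z^2$ or by $\partial_{\bar z}^2$. These two derivatives involve only products of two off-diagonal entries, so the Cauchy--Schwarz inequality bounds their sum over all positions. They have to be evaluated where the entry is Gaussian, and exchanging the entries in a random order achieves this at the cost of a logarithm. The exchange method is Lindeberg's, and was applied to random matrices by Chatterjee \cite{Cha} and Tao and Vu \cite{TV}. Exchanging a random set of entries is close to the interpolation of Knowles and Yin \cite{KY}. For spectral statistics of independent sums, Tropp \cite{Tro} gives a different way to avoid cumulant expansions.

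To pass from GUE matrices to free variables, we interpolate between a GUE matrix and the direct sum of two independent GUE matrices of half the size. By symmetry, the derivative along the path is a covariance, and the resulting errors are summable over the sizes $N,2N,4N,\dots$ Comparing a system with two independent subsystems is an idea of Guerra and Toninelli \cite{GT}. Bandeira, Boedihardjo and van Handel \cite{BBvH} reach the free model by interpolating from a block diagonal matrix of independent copies, and our argument is a dyadic variant of theirs. Bounding the covariance by Gaussian concentration is as in \cite{HT}.

The only results quoted in the proof of Theorem \ref{main} are Gaussian integration by parts, Gaussian concentration and Voiculescu's qualitative theorem. In particular, like \cite{PS}, we need neither the linearization nor the stability analysis on which local laws for polynomials \cite{EKN,GHW} rest.

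The main application in \cite{PS}, following \cite{CES}, is that long Heisenberg evolutions make deterministic matrices asymptotically free. Theorem 1.2 of \cite{PS} allows times $o(N^{1/4})$ for general Wigner matrices. We obtain the following range.

\begin{theorem}\label{evolution}
Let $Y^N$ and $A^N=(A_1^N,\dots,A_k^N)$ be as in Theorem \ref{main}, and assume that each $A_i^N$ converges in $*$-distribution to some $a_i$. Let $P$ be a non-constant self-adjoint polynomial in $d$ variables. Let $t_1^N\leq\dots\leq t_k^N$ satisfy $t_{i+1}^N-t_i^N\to\infty$ for each $i<k$, and $t_k^N-t_1^N=\mathcal O(N^{1/2-\delta})$ for some $\delta>0$. Then almost surely the matrices
\[
e^{\ii t_i^NP(Y^N)}A_i^Ne^{-\ii t_i^NP(Y^N)},\qquad 1\leq i\leq k,
\]
converge jointly in $*$-distribution to free copies of $a_1,\dots,a_k$. If each $Y_s^N$ is a GUE or GOE matrix, the upper bound on the times can be relaxed to $t_k^N-t_1^N=o(N^{1/2})$.
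\end{theorem}

Section \ref{sec:frame} fixes the notation and collects the elementary bounds. Section \ref{sec:red} compares Wigner matrices with GUE matrices. Section \ref{sec:proof} contains the doubling argument and the proofs of the two theorems.

\section{Framework and standard properties}\label{sec:frame}

\subsection{Definitions from Random Matrix Theory}

On $\M_n(\C)$ we write $\Tr$ for the trace, $\tr_n=\frac1n\Tr$, $\norm{\cdot}$ for the operator norm, $\hs{B}^2=\Tr(B^*B)$, and $E_{ij}$ for the matrix units. Throughout, $Z=(Z_1,\dots,Z_d)$ is a tuple of Hermitian $n\times n$ matrices with entries $Z_{s,ij}$, and
\[
\Lambda=\Lambda(Z)=1+\max_s\norm{Z_s}.
\]

\begin{defi}
A random tuple $Z$ is \emph{Gaussian} if the real and imaginary parts of the $Z_{s,ij}$, $i\leq j$, are independent centered Gaussian variables, possibly zero, with variances at most $2/n$. Its component $Z_s$ is a GUE matrix if $\E[Z_{s,ij}Z_{s,ab}]=\delta_{ib}\delta_{ja}/n$, and a GOE matrix if $\E[Z_{s,ij}Z_{s,ab}]=(\delta_{ib}\delta_{ja}+\delta_{ia}\delta_{jb})/n$. We denote by $X^n$ a $d$-tuple of independent GUE matrices of size $n$.
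\end{defi}

\begin{lemma}\label{norms}
Let $p\geq1$.
\begin{enumerate}
\item[(i)] If the $Z_{s,ij}$, $i\leq j$, are independent, centered and satisfy \eqref{moments} with $N=n$, then $\E\Lambda^p\leq C_pn$.
\item[(ii)] If $Z$ is Gaussian, then $\PP(\Lambda>u)\leq e^{-cnu^2}$ for $u\geq u_0$, where $c,u_0>0$ depend only on $d$. In particular $\E\Lambda^p\leq C_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expand $\E\Tr Z_s^{2m}$ over closed walks of length $2m$. A walk contributes at most $C_mn^{-m}$, and contributes zero unless each of its edges is used at least twice. In that case it visits at most $m+1$ vertices, and there are at most $C_mn^{m+1}$ such walks. Hence $\E\norm{Z_s}^{2m}\leq C_mn$.

(ii) We have $\norm{Z_s}\leq2\max_v|\langle v,Z_sv\rangle|$, where $v$ runs over a $\frac14$-net of the unit sphere with at most $9^{2n}$ points. Each $\langle v,Z_sv\rangle$ is a centered Gaussian variable of variance at most $4/n$, and a union bound concludes.
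\end{proof}

\subsection{Definitions from Free Probability Theory}\label{sec:free}

Unital subalgebras of an algebra with a trace are \emph{free} if a product of elements of trace zero has trace zero whenever consecutive factors come from different subalgebras. Let $(\mathcal C_d,\tau)$ be the $C^*$-algebra generated by $d$ free standard semicircular variables $x_1,\dots,x_d$, and let $(\mathcal A_N,\tau_N)$ be its reduced free product with $(\M_N(\C),\tr_N)$; see \cite{NS}. The conditional expectation $E_{\M_N(\C)}[a]$ of $a\in\mathcal A_N$ is the unique matrix such that
\begin{equation}\label{condexp}
\Tr\big(BE_{\M_N(\C)}[a]\big)=N\tau_N(Ba)\qquad\text{for all }B\in\M_N(\C).
\end{equation}
By the Cauchy--Schwarz inequality, this quantity is bounded by $\sqrt N\hs{B}\norm{a}$.

We use the following case of Voiculescu's theorem \cite{Voi}; see \cite[Lecture 22]{NS} or \cite[Theorem 5.4.5]{AGZ}. For fixed $N$, a fixed tuple $H$ of $N\times N$ matrices and a fixed non-commutative polynomial $R$,
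\begin{equation}\label{voiculescu}
\lim_{M\to\infty}\E\tr_{MN}\big(R(X^{MN},I_M\otimes H)\big)=\tau_N\big(R(x,H)\big).
\end{equation}

\subsection{Noncommutative words and derivatives}

Let $A$ be a tuple of $n\times n$ matrices of norm at most $K$. Polynomials are in the variables $Z_s$, $A_r$ and $A_r^*$, and self-adjointness refers to the involution with $Z_s^*=Z_s$. We fix a finite list of self-adjoint polynomials.

\begin{defi}
Let $y\geq1$. A \emph{word of frequency at most $y$} is a finite product $W=W(Z,A)$ of letters
\[
Z_s,\qquad A_r,\qquad A_r^*,\qquad e^{\ii tP(Z,A)}\quad\text{with $P$ in the list and }t\in[-y,y].
\]
Its length is the number of letters.
\end{defi}

From now on, $C$ denotes constants which may change at each occurrence, also as exponents. They may depend on $d$, $K$, the polynomials, the length of the word, the bounds in \eqref{moments} and auxiliary parameters such as $p,\delta,\varepsilon$. They never depend on the dimension, on $y$, or on the matrix $B$ below. Since the exponentials are unitary, $\norm{W}\leq C\Lambda^C$.

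For $i<j$ and $z=Z_{s,ij}$, let $\partial_{s,ij}=\partial_z$ and $\partial_{s,ji}=\partial_{\bar z}$ be the Wirtinger derivatives, and let $\partial_{s,ii}$ be the derivative in the real variable $Z_{s,ii}$. Thus $\partial_{s,ij}Z_s=E_{ij}$ for all $i,j$. Duhamel's formula reads
\[
\partial_{s,ij}e^{\ii tP}=\ii t\int_0^1e^{\ii\alpha tP}\,(\partial_{s,ij}P)\,e^{\ii(1-\alpha)tP}\,d\alpha .
\]
Together with the Leibniz rule, it gives
\begin{equation}\label{first}
\partial_{s,ij}W=\int W_0E_{ij}W_1\,d\nu_s .
\end{equation}
Here $\nu_s$ is a complex measure of total variation at most $Cy$ on a finite union of intervals, which parametrize pairs of words of length at most $C$ and frequency at most $y$. It does not depend on $Z$, $i$ or $j$. Applying \eqref{first} to $W_0$ and $W_1$, we get
\begin{equation}\label{second}
\partial_{s,ij}\partial_{s,ab}W=\int W_0E_{ij}W_1E_{ab}W_2\,d\nu_s'+\int W_0E_{ab}W_1E_{ij}W_2\,d\nu_s'',
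\end{equation}
with measures of the same kind and of total variation at most $Cy^2$. Likewise, a derivative of order $m$ is a sum of $m!$ integrals with $m$ matrix units and total variation at most $C_my^m$.

\begin{lemma}\label{deriv}
Let $W$ be a word of frequency at most $y$, let $B\in\M_n(\C)$, and let $F(Z)=\Tr(BW(Z,A))$. Then
\begin{align}
\sum_{s,i,j}|\partial_{s,ij}F|^2&\leq Cy^2\Lambda^C\hs{B}^2,\label{d1}\\
\sum_{s,i,j}|\partial_{s,ij}^2F|&\leq Cy^2\Lambda^C\sqrt n\,\hs{B}.\label{d2}
\end{align}
Moreover, each derivative of $F$ of order $m\geq0$ in the entries of $Z_s$ is bounded by $C_my^m\Lambda^{C_m}\sqrt n\,\hs{B}$.
\end{lemma}

\begin{proof}
By \eqref{first} and \eqref{second},
\[
\partial_{s,ij}F=\int(W_1BW_0)_{ji}\,d\nu_s,\qquad
\partial_{s,ij}^2F=\int(W_2BW_0)_{ji}\,(W_1)_{ji}\,d(\nu_s'+\nu_s'').
\]
Minkowski's inequality and $\hs{W_1BW_0}\leq C\Lambda^C\hs{B}$ give \eqref{d1}. For \eqref{d2}, the Cauchy--Schwarz inequality gives
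\[
\sum_{i,j}|(W_2BW_0)_{ji}(W_1)_{ji}|\leq\hs{W_2BW_0}\hs{W_1}\leq C\Lambda^C\sqrt n\,\hs{B}.
\]
The last claim follows from $|\Tr(BH)|\leq\sqrt n\,\hs{B}\norm{H}$.
\end{proof}

\subsection{Gaussian interpolation and concentration}

Let $F$ be as in Lemma \ref{deriv}. If $Z,Z'$ are independent Gaussian tuples, then $Z^t=\sqrt{1-t}\,Z+\sqrt t\,Z'$ is Gaussian for $t\in[0,1]$, and Gaussian integration by parts \cite[Section 1.3]{Tal} gives
\begin{equation}\label{interp}
\frac{d}{dt}\E F(Z^t)=\frac12\sum_{s,i,j,a,b}\Big(\E[Z'_{s,ij}Z'_{s,ab}]-\E[Z_{s,ij}Z_{s,ab}]\Big)\,\E\big[\partial_{s,ij}\partial_{s,ab}F(Z^t)\big].
\end{equation}

The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} states that $\norm{h(g)-\E h(g)}_{L^p}\leq C_p\norm{\,|\nabla h(g)|\,}_{L^p}$ for $p\geq1$, a standard Gaussian vector $g$ of any dimension, and a smooth function $h$ whose gradient has polynomial growth. Write a Gaussian tuple $Z$ as a linear function of $g$, and take $h(g)=F(Z)$. Then $|\nabla h|^2\leq\frac Cn\sum_{s,i,j}|\partial_{s,ij}F|^2$, so \eqref{d1} and Lemma \ref{norms}(ii) yield
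\begin{equation}\label{conc}
\norm{F(Z)-\E F(Z)}_{L^p}\leq C\frac{y}{\sqrt n}\hs{B}\qquad\text{for every Gaussian tuple }Z.
\end{equation}

\section{Reduction of the problem to the case of GUE matrices}\label{sec:red}

\subsection{Exchanging one entry}

\begin{lemma}\label{one}
Let $\xi$ and $\gamma$ be centered complex random variables with $\E|\xi|^2=\E|\gamma|^2=1$, where $\gamma$ is a standard complex Gaussian. Let $D\geq3$, and let $\varphi$ be a smooth function on $\C$ whose derivatives of order $D$ are bounded by $R(1+|z|)^L$, with $L\geq0$. Then
\[
|\E\varphi(\xi)-\E\varphi(\gamma)|\leq C\Big(\E|\partial_z^2\varphi(\gamma)|+\E|\partial_{\bar z}^2\varphi(\gamma)|+R\Big),
\]
where $C$ depends only on $D$, $L$ and an upper bound for $\E|\xi|^{D+L}$. The same holds on $\R$, with $\varphi''$ in place of both second derivatives, if $\gamma$ is a standard real Gaussian and $\xi$ is real and centered, with any variance.
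\end{lemma}

\begin{proof}
Let $T=\sum_{a+b<D}c_{ab}z^a\bar z^b$ be the Taylor polynomial of $\varphi$ at $0$. The function $\varphi-T$ and its second derivatives are bounded by $CR(1+|z|)^{D+L}$. It is therefore enough to prove the inequality for $T$, without the term $R$.

The monomials $1,z,\bar z,z\bar z$ contribute to neither side, so we delete them. Each remaining monomial has $a\geq2$ or $b\geq2$. Since $\gamma$ has full support, $\E|\partial_z^2T(\gamma)|+\E|\partial_{\bar z}^2T(\gamma)|$ is a norm on their span. All norms on this finite-dimensional space are equivalent, and so
\[
|\E T(\xi)-\E T(\gamma)|\leq C\sum_{a,b}|c_{ab}|\leq C\Big(\E|\partial_z^2T(\gamma)|+\E|\partial_{\bar z}^2T(\gamma)|\Big).
\]
In the real case, delete the monomials $1$ and $z$ and argue in the same way.
\end{proof}

\subsection{Exchanging all entries}

\begin{prop}\label{wigner}
Let $Y^N$ and $A^N$ be as in Theorem \ref{main}, let $W$ be a word of frequency at most $y$, and let $F(Z)=\Tr(BW(Z,A^N))$. For all $p\geq1$ and $\varepsilon>0$,
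\[
\norm{F(Y^N)-\E F(X^N)}_{L^p}\leq CN^\varepsilon\frac{y^2}{\sqrt N}\hs{B}.
\]
\end{prop}

\begin{proof}
Normalize $\hs{B}=1$, and set
\[
\eta=\frac{y^2}{\sqrt N},\qquad G=\operatorname{Re}\big(F-\E F(X^N)\big),\qquad\Phi=G^{2p}.
\]
We show that for every integer $p\geq1$ and every $\delta\in(0,1/2)$,
\begin{equation}\label{goal}
\E\Phi(Y^N)\leq CN^2(N^{2\delta}\eta)^{2p}.
\end{equation}
This suffices: take $p$ large and $\delta$ small, and replace $B$ by $\ii B$ for the imaginary part.

Since $|G|\leq C\Lambda^C\sqrt N$, Lemma \ref{norms}(i) gives $\E\Phi(Y^N)\leq CN^{p+1}$. This proves \eqref{goal} if $N$ is bounded or if $y\geq N^{1/2-\delta}$. We thus assume that $N$ is large and that $y\leq N^{1/2-\delta}$. Note that the bounds of Lemma \ref{deriv} hold for $G$, because $\partial_{s,ij}\overline F=\overline{\partial_{s,ji}F}$.

\medskip
\textbf{Step 1 (The second derivatives).} Let $\Gamma=\frac1N\sum_{s,i,j}|\partial_{s,ij}^2\Phi|$. For $\partial=\partial_{s,ij}$ we have
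\[
\partial^2\Phi=2p\,G^{2p-1}\partial^2G+2p(2p-1)G^{2p-2}(\partial G)^2 .
\]
By \eqref{d1} and \eqref{d2}, it follows that $\Gamma\leq C(|G|^{2p-1}u+G^{2p-2}u^2)$ with $u=\Lambda^C\eta$. Distinguishing the cases $|G|\geq N^\delta u$ and $|G|<N^\delta u$, we obtain
\begin{equation}\label{gamma}
\Gamma\leq CN^{-\delta}\Phi+C\Lambda^C(N^\delta\eta)^{2p}.
\end{equation}

\textbf{Step 2 (One exchange).} Take $X^N$ independent of $Y^N$. There are $J\leq dN^2$ positions $e=(s,i,j)$ with $i\leq j$. For a set $S$ of positions, let $Z^S$ be the Hermitian tuple with the entries of $X^N$ on $S$ and those of $Y^N$ at the other positions.

Fix $e=(s,i,j)\in S$. Let $Z^\circ$ be $Z^S$ with the entry at $e$ set to zero. Let $\varphi(z)$ be the value of $\Phi$ when this entry is instead set to $z/\sqrt N$, the transposed entry being its conjugate. By the last claim of Lemma \ref{deriv}, each derivative of $G$ in $z,\bar z$ costs a factor $y/\sqrt N\leq N^{-\delta}$. The Leibniz rule therefore bounds the derivatives of $\varphi$ of order $D$ by
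\[
R(1+|z|)^L,\qquad R=CN^{p-\delta D}\Lambda(Z^\circ)^L,
\]
where $C$ and $L$ depend on $D$. Choose $D=\lceil(2p+3)/\delta\rceil$. Then $\E R\leq CN^{-p-2}$ by Lemma \ref{norms}(i). We apply Lemma \ref{one} conditionally on $Z^\circ$, with $\xi=\sqrt N\,Y^N_{s,ij}$ and $\gamma=\sqrt N\,X^N_{s,ij}$, using its real version if $i=j$. This gives
\begin{equation}\label{swap}
\big|\E\Phi(Z^S)-\E\Phi(Z^{S\setminus\{e\}})\big|\leq\frac CN\,\E\Big[|\partial_{s,ij}^2\Phi(Z^S)|+|\partial_{s,ji}^2\Phi(Z^S)|\Big]+CN^{-p-2}.
\end{equation}

\textbf{Step 3 (Averaging over the order).} Let $a_m$ be the average of $\E\Phi(Z^S)$ over all sets $S$ of size $m$, and let $a=\max_ma_m$, which is finite. Then $a_0=\E\Phi(Y^N)$, while $a_J=\E\Phi(X^N)\leq C\eta^{2p}$ by \eqref{conc}.

If $S$ is uniform among the sets of size $m\geq1$ and $e$ is uniform in $S$, then $S\setminus\{e\}$ is uniform among the sets of size $m-1$. Averaging \eqref{swap} over $e\in S$ bounds its right side by $\frac Cm\E\Gamma(Z^S)+CN^{-p-2}$. We then average over $S$, and use \eqref{gamma} and Lemma \ref{norms}(i), to get
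\[
|a_m-a_{m-1}|\leq\frac Cm\Big(N^{-\delta}a+N(N^\delta\eta)^{2p}\Big)+CN^{-p-2}.
\]
Summing over $m\leq dN^2$, and noting that $N^{-p}\leq\eta^{2p}$, we find
\[
a\leq C(\log N)\Big(N^{-\delta}a+N(N^\delta\eta)^{2p}\Big).
\]
For large $N$ we have $CN^{-\delta}\log N\leq1/2$, so the term containing $a$ can be moved to the left. Since $a_0\leq a$, this proves \eqref{goal}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Doubling the dimension}

\begin{prop}\label{gue}
With $F$ as in Proposition \ref{wigner},
\[
\big|\E F(X^N)-N\tau_N\big(BW(x,A^N)\big)\big|\leq C\min\Big(\frac{y^4}{N^{3/2}},\frac{y^2}{\sqrt N}\Big)\hs{B}.
\]
\end{prop}

\begin{proof}
Both terms on the left are bounded by $C\sqrt N\hs{B}$, which settles the case $y^2\geq N$. For $y^2\leq N$ the minimum is $y^4N^{-3/2}$, and we now prove this bound. For $M\geq1$ and tuples $Z$ of size $MN$, set
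\[
B_M=\frac1M\,I_M\otimes B,\qquad F_M(Z)=\Tr\big(B_MW(Z,I_M\otimes A^N)\big),\qquad b_M=\E F_M(X^{MN}).
\]
Thus $b_1=\E F(X^N)$ and $\hs{B_M}\leq\hs{B}$.

\medskip
\textbf{Step 1 (From $M$ to $2M$).} Let $n=2MN$, and let $Z'$ be the direct sum of two independent copies of $X^{MN}$, independent of $X^n$. On block diagonal tuples, $F_{2M}$ is the average of the values of $F_M$ on the two blocks. Hence $Z^t=\sqrt{1-t}\,X^n+\sqrt t\,Z'$ satisfies
\[
\E F_{2M}(Z^0)=b_{2M},\qquad\E F_{2M}(Z^1)=b_M .
\]
Let $\sigma=I_{MN}\oplus(-I_{MN})$, with diagonal entries $\sigma_i$. Since $\E[Z'_{s,ij}Z'_{s,ab}]=\delta_{ib}\delta_{ja}(1+\sigma_i\sigma_j)/n$, formulas \eqref{interp} and \eqref{second} give
\begin{align}
\frac{d}{dt}\E F_{2M}(Z^t)&=\frac1{2n}\sum_{s,i,j}\sigma_i\sigma_j\,\E\big[\partial_{s,ij}\partial_{s,ji}F_{2M}(Z^t)\big]\nonumber\\
&=\frac1{2n}\sum_s\int\E\big[\Tr(B_{2M}W_0\sigma W_2)\,\Tr(\sigma W_1)\big]\,d(\nu_s'+\nu_s''),\label{cov}
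\end{align}
where the words are evaluated at $Z^t$. Here we used $\Tr(HE_{ij}H'E_{ji})=H_{ii}H'_{jj}$.

Conjugation by the unitary that exchanges the two halves of $\C^n$ preserves the law of $Z^t$, fixes $I_{2M}\otimes A^N$, and changes $\sigma$ into $-\sigma$. Therefore $\E\Tr(\sigma W_1)=0$, and the expectation in \eqref{cov} is a covariance. We apply \eqref{conc} to both of its factors, regarding $\sigma$ as one more deterministic letter in the first. The first factor has standard deviation at most $Cyn^{-1/2}\hs{B}$. The second has standard deviation at most $Cy$, because $\hs{\sigma}=\sqrt n$. The measures have total variation at most $Cy^2$, so integrating over $t$ yields
\begin{equation}\label{dyadic}
|b_{2M}-b_M|\leq C\frac{y^4}{(MN)^{3/2}}\hs{B}.
\end{equation}

\textbf{Step 2 (The limit).} With $N$ and $W$ fixed, we claim that $b_M\to N\tau_N(BW(x,A^N))$ as $M\to\infty$. For polynomials this is \eqref{voiculescu}. In general, let $W^{(r)}$ be obtained from $W$ by replacing each exponential with its Taylor polynomial of degree $r$. As $r\to\infty$, $W^{(r)}$ converges in norm to $W$ at $x$, and also on $\{\Lambda\leq u_0\}$, uniformly in the tuple and in $M$. For fixed $r$, both $W$ and $W^{(r)}$ have norm bounded by a polynomial in $\Lambda$. By Lemma \ref{norms}(ii), the contribution of $\{\Lambda>u_0\}$ to either expectation therefore tends to zero as $M\to\infty$. Letting $M\to\infty$ and then $r\to\infty$ proves the claim.

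Summing \eqref{dyadic} over $M=1,2,4,\dots$ completes the proof.
\end{proof}

\subsection{Conclusion}

Propositions \ref{wigner} and \ref{gue} show that for every word $W$ of frequency at most $y$, every $B\in\M_N(\C)$, and all $p\geq1$ and $\varepsilon>0$,
\begin{equation}\label{key}
\norm{\Tr\big(BW(Y^N,A^N)\big)-N\tau_N\big(BW(x,A^N)\big)}_{L^p}\leq CN^\varepsilon\frac{y^2}{\sqrt N}\hs{B}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\in\R^k$, let $Q_t$ be the product whose $i$-th factor is $P_i$ if $f_i=\id_\R$, and $e^{\ii t_iP_i}$ otherwise. It is a linear combination, with coefficients independent of $t$, of words of bounded length and of frequency at most $(1+\max_it_i^2)^{1/2}$. By functional calculus,
\[
\Pi(Z)=\int_{\R^k}Q_t(Z,A^N)\,d\mu_1(t_1)\cdots d\mu_k(t_k)
\]
for $Z=Y^N$ and for $Z=x$. Hence \eqref{key}, Minkowski's inequality and \eqref{condexp} give
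\[
\norm{\Tr\Big(B\big(\Pi(Y^N)-E_{\M_N(\C)}[\Pi(x)]\big)\Big)}_{L^p}\leq CN^{\varepsilon/2}\frac{\mathcal K}{\sqrt N}\hs{B}.
\]
By Markov's inequality, this random variable exceeds $N^{\varepsilon-1/2}\mathcal K\hs{B}$ in modulus with probability at most $C^pN^{-p\varepsilon/2}$, and $p$ is arbitrary. The choice $B=I_N/N$, for which $\hs{B}=N^{-1/2}$, gives \eqref{trace}. The choice $B=\y\x^*$, for which $\hs{B}=\norm{\x}_2\norm{\y}_2$, gives \eqref{scalar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evolution}]
Conjugating all the matrices by one unitary, we may assume that $t_1^N=0$. A $*$-monomial in the evolved matrices is then a word $W$ of frequency at most $y=1+t_k^N$. Take $B=I_N/N$. By \eqref{key} with $\varepsilon=\delta$ and $p$ large, and the Borel--Cantelli lemma,
\begin{equation}\label{as}
\tr_N\big(W(Y^N,A^N)\big)-\tau_N\big(W(x,A^N)\big)\longrightarrow0\qquad\text{almost surely.}
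\end{equation}
Suppose instead that each $Y_s^N$ is a GUE or GOE matrix and that $y=o(N^{1/2})$. Apply \eqref{interp} between $X^N$ and $Y^N$. The difference of covariances is $0$ or $\delta_{ia}\delta_{jb}/N$, so \eqref{d2} gives $|\E F(Y^N)-\E F(X^N)|\leq Cy^2/N$. By Proposition \ref{gue}, the mean of the difference in \eqref{as} tends to zero. By \eqref{conc}, its fourth centered moment is at most $C(y/N)^4\leq CN^{-2}$. Thus \eqref{as} holds in this case too.

It remains to show that the elements $u_iA_i^Nu_i^*$ of $\mathcal A_N$, where $u_i=e^{\ii t_i^NP(x)}$, are asymptotically free; we follow \cite{PS}. The law of $P(x)$ is absolutely continuous \cite[Theorem 1.1]{SS}. By the Riemann--Lebesgue lemma, $\tau(u_i^*u_j)\to0$ for $i\neq j$. Let $i_1,\dots,i_m$ be indices with $i_j\neq i_{j+1}$, and let $H_j$ be a fixed $*$-polynomial in $A_{i_j}^N$ minus its normalized trace. With $v_j=u_{i_j}^*u_{i_{j+1}}$ and $v_0=u_{i_m}^*u_{i_1}$,
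\[
\tau_N\big(u_{i_1}H_1u_{i_1}^*\cdots u_{i_m}H_mu_{i_m}^*\big)=\tau_N\big(v_0H_1v_1H_2\cdots v_{m-1}H_m\big).
\]
Centering $v_1,\dots,v_{m-1}$ changes the right side by $o(1)$. After this change, write $v_0=(v_0-\tau(v_0))+\tau(v_0)$. Both resulting terms vanish, because $\mathcal C_d$ and $\M_N(\C)$ are free. So the traces of alternating centered products tend to zero. Since each $u_iA_i^Nu_i^*$ converges in $*$-distribution to $a_i$, the family converges to free copies of $a_1,\dots,a_k$. Applying \eqref{as} to the countably many $*$-monomials finishes the proof.
\end{proof}

\end{document}
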